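\documentclass[a4paper,11pt]{article}
\usepackage[margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textnormal{(\roman{enumi})}}

\newcommand{\X}{\mathcal{X}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
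\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\St}{\mathcal{S}t}
\newcommand{\Filt}{\mathcal{F}\mathit{ilt}}
\newcommand{\Grad}{\mathcal{G}\mathit{rad}}
\newcommand{\Bun}{\mathcal{B}\mathit{un}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Eis}{Eis}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\CL}{CL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Flag}{Flag}
\DeclareMathOperator{\Spec}{Spec}

\title{Mackey formulas for stacks without moduli spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bu and Hennecart constructed a Mackey filtration for parabolic induction and
restriction of sheaves on smooth stacks with a good or adequate moduli space.
We remove the moduli space from their theorem. For a smooth stack with a norm
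on graded points, over any noetherian base and not necessarily quasi-compact,
the filtration exists as soon as any two filtrations of a point commute. This
includes $\Theta$-reductive stacks, and for mixed Hodge modules the condition
is also necessary. The norm cannot be removed: we give a counterexample, which
also answers negatively a question of Totaro on the resolution property.
Finally, we prove a Mackey formula for the stack of all principal bundles on a
curve, in which intertwining functors replace Tate twists.
\end{abstract}

\tableofcontents

\section{Introduction}

A Mackey formula rewrites a restriction of an induction in terms of inductions
of restrictions, with one term for each relative position of the two
parabolics involved. For sheaves on an algebraic stack $\X$, both operations
can be defined intrinsically \cite{HL,BHIK,BH}. An element $\lambda$ of the
component lattice $\CL(\X)$ determines a diagram and two functors,
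\[
 \X_\lambda\xleftarrow{\ q_\lambda\ }\X_\lambda^+\xrightarrow{\ p_\lambda\ }\X ,
 \qquad \Ind_\lambda=(p_\lambda)_!\,q_\lambda^* ,
 \qquad \Res_\lambda=(q_\lambda)_!\,p_\lambda^* .
\]
Bu and Hennecart \cite[Theorem~4.11]{BH} showed that
$\Res_\mu\circ\Ind_\lambda$ is filtered by the functors
\begin{equation}\label{eq:Mi}
 \mathsf M_i=\Ind_{\lambda_i}\circ\Res_{\mu_i}\langle -d_i\rangle ,
\end{equation}
where $i$ runs over the relative positions of $\lambda$ and $\mu$, and
$\langle-d_i\rangle$ is an explicit Tate twist. They assume that $\X$ is
smooth of finite type, and that it either has a good moduli space and a norm
on graded points in characteristic $0$, or has an adequate moduli space and is
a global quotient. Their proof uses affine quotient charts over the moduli
space.

We show that the moduli space is not needed, and we identify the condition
that is. Call $\X$ \emph{convex} if any two filtrations of a geometric point
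commute, that is, come from a common bifiltration. Every $\Theta$-reductive
stack is convex. Our main result is as follows.

\begin{theorem*}[Theorems~\ref{thm:mackey} and~\ref{thm:converse}]
Let $\X$ be a smooth algebraic stack over a noetherian algebraic space $S$,
satisfying Assumption~\ref{ass} and admitting a norm in the sense of
Definition~\ref{def:norm}.
\begin{enumerate}
\item If $\X$ is convex, then for all $\lambda,\mu\in\CL(\X)$ and every sheaf
theory as in \S\ref{ss:sheaves}, the functor $\Res_\mu\circ\Ind_\lambda$ has a
locally finite filtration with graded pieces $\mathsf M_i$.
\item Conversely, if $S=\Spec\bC$ and such filtrations exist for mixed Hodge
modules, then $\X$ is convex.
\end{enumerate}
\end{theorem*}

\noindent
Apart from the usual conditions on the diagonal, Assumption~\ref{ass} only
asks that each $p_\lambda$ be separated and quasi-compact. Our norms may take
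values in any ordered $\bQ$-vector space, and they exist, for instance,
whenever all quasi-compact open substacks are global quotients. All the stacks
in the theorem of \cite{BH} satisfy the hypotheses of (i).

One would like to drop the norm as well, and to have the formula for every
smooth $\Theta$-reductive stack. We prove this for pure complexes of mixed
Hodge modules, where the formula is a direct sum decomposition
(Theorem~\ref{thm:pure}). In general it is false, even when there is a good
moduli space.

\begin{theorem*}[Theorem~\ref{thm:example}]
There is a smooth $\Theta$-reductive stack of finite type over $\bC$, with
affine diagonal and a smooth quasi-projective good moduli space, on which some
$\Res_\mu\circ\Ind_\lambda$ has no filtration with graded pieces
$\mathsf M_i$, in any order. This stack has no norm, and does not have the
resolution property.
\end{theorem*}

\noindent
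Totaro \cite[Question~2]{To} asked whether every smooth stack over a field
with affine diagonal has the resolution property. The answer is therefore no.
We are not aware of an earlier counterexample.

An important non-convex stack is the stack $\Bun_G$ of all $G$-bundles on a
curve. Bu and Hennecart treat its semistable locus, and expect a formula for
the full stack with more complicated twists and possibly modified functors
\cite[\S\S1 and~5.2]{BH}. We prove such a formula for the unmodified
Eisenstein and constant term functors.

\begin{theorem*}[Theorem~\ref{thm:bun}]
Let $P,Q$ be parabolic subgroups of a split reductive group $G$ over a field,
with Levi factors $L,M$. Between any two connected components of $\Bun_L$ and
$\Bun_M$, the functor $\CT^G_Q\circ\Eis^G_P$ has a locally finite filtration
with graded pieces
\[
 \Eis^M_{M\cap P^w,\,e'}\circ\, T^w_{e,e'}\circ\CT^L_{L\cap{}^wQ,\,e}\ ,
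\]
indexed by $w\in W_L\backslash W/W_M$ and two degrees $e,e'$. Here
$T^w_{e,e'}$ is an explicit intertwining functor, which is a Tate twist when
$e=e'$.
\end{theorem*}

The outline of the proof of the main theorem is that of \cite{BH}: stratify
the Steinberg stack $\X_\lambda^+\times_\X\X_\mu^+$ by relative position, and
compare each stratum with the correspondence defining $\mathsf M_i$. Without
quotient charts, both steps need new arguments. For the first, there is no
reductive stabilizer from which to borrow a Bruhat order. We instead prove
directly that the inner product of two filtrations increases under
specialization (Proposition~\ref{prop:semi}), using toric modifications of
surfaces and the positivity of the norm. For the second, we use deformation
theory and Tannaka duality (Lemma~\ref{lem:h}). The convexity of
$\Theta$-reductive stacks, and the use of equivariant modifications of $\bA^1$
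over a discrete valuation ring, come from Halpern-Leistner \cite{HL}. Our use
of inner products of filtrations is modelled on the case of reductive groups,
for which see Cornut \cite{Co}.

Besides \cite{BH}, several special cases are known. For semisimple complexes
on stacks of quiver representations, see Fang, Lan and Xiao \cite{FLX}. For
the stack of coherent sheaves on a curve, which has no moduli space, a Mackey
filtration was recently obtained in \cite[Theorem~2.18]{EHC}; that stack
satisfies our hypotheses (Example~\ref{ex:coh}). Our formula for $\Bun_G$ is a
geometric analogue of Langlands' computation of constant terms
\cite[II.1.7]{MW}. Filtrations by generic relative position are used by
Beraldo and Chen \cite{BC}, and subquotients of the shape
$\Eis\circ F\circ\CT$ occur, for a different functor, in
\cite[Proposition~3.2.6]{Ga14}. The device of modifying a bundle away from the
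locus where a reduction degenerates is familiar from Whittaker categories
\cite{Ga04}.

We leave open the problem of deciding which convex stacks without a norm admit
Mackey filtrations, and we prove the necessity of convexity only for mixed
Hodge modules.

\section{Background}

\subsection{Filtrations and norms}

Let $S$ be a noetherian algebraic space. Let $\X$ be a quasi-separated
algebraic stack, locally of finite type over $S$, with affine stabilizers and
separated diagonal. Put $\Theta=\bA^1/\Gm$ and
\[
 \Grad^n(\X)=\Map(\B\Gm^n,\X),\qquad \Filt^n(\X)=\Map(\Theta^n,\X),
\]
omitting $n$ when $n=1$. These are stacks of the same kind as $\X$. Evaluation
at $1$ is a representable morphism $p\colon\Filt(\X)\to\X$. Restriction to $0$
is a quasi-compact morphism $q\colon\Filt(\X)\to\Grad(\X)$, bijective on
connected components \cite[\S1.1 and Lemma~1.3.8]{HL}. We write $\CL(\X)$ for
the set of these components, and $\X_\lambda\subset\Grad(\X)$ and
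$\X_\lambda^+\subset\Filt(\X)$ for the ones labelled by $\lambda$.

\begin{assumption}\label{ass}
The stack $\X$ is as above, and each $p_\lambda\colon\X_\lambda^+\to\X$ is
separated and quasi-compact.
\end{assumption}

We assume this from now on. Then $\X$ is $\Theta$-reductive if and only if all
the $p_\lambda$ are proper.

Let $k$ be algebraically closed and $x\in\X(k)$. An \emph{$n$-filtration} of
$x$ is a morphism $\sigma\colon\Theta^n_k\to\X$ with an isomorphism
$\sigma(1,\dots,1)\simeq x$. The filtrations ($n=1$) are the $k$-points of the
separated algebraic space $\Flag(x)=p^{-1}(x)$, on which $\Aut(x)$ acts. For
$v\in\bN^n$, let $\sigma_v$ be the filtration obtained by composing $\sigma$
with $t\mapsto(t^{v_1},\dots,t^{v_n})$. The \emph{edges} of $\sigma$ are the
$\sigma_v$ for the standard basis vectors $v$.

\begin{definition}[Convexity]
The \emph{Steinberg stack} \cite{BH} is
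$\St(\X)=\Filt(\X)\times_\X\Filt(\X)$. Taking edges gives a morphism
\[
 j\colon\Filt^2(\X)\longrightarrow\St(\X).
\]
Two filtrations $f,g$ of a point \emph{commute} if $(f,g)$ lies in the image
of $j$. The stack $\X$ is \emph{convex} if $j$ is surjective.
\end{definition}

For a scheme $A$ and $(f,g)\in\St(\X)(A)$, the filtration $f$ defines an
equivariant section of
\begin{equation}\label{eq:Y}
 \bA^1_A\times_{g,\X,p}\Filt(\X)\longrightarrow\bA^1_A
\end{equation}
away from $0$. Lifting $(f,g)$ along $j$ means extending this section over
$0$. An extension is unique because $p$ is separated, so $j$ is a
monomorphism. Thus commuting filtrations $f,g$ determine a unique
$2$-filtration $\sigma$, and we write $cf+c'g=\sigma_{(c,c')}$. If $\X$ is
$\Theta$-reductive, then the extension exists whenever $A$ is the spectrum of
a field, so $\X$ is convex; compare \cite[proof of Lemma~5.1.11]{HL}.

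\begin{definition}[Relative positions]
Put $\St_{\lambda,\mu}=\X_\lambda^+\times_\X\X_\mu^+$. The \emph{relative
positions} $i\in I$ of $\lambda$ and $\mu$ label the connected components
$\St^i$ of $j^{-1}(\St_{\lambda,\mu})$. Each corresponds to a component $\X^i$
of $\Grad^2(\X)$, and we define $\mu_i\in\CL(\X_\lambda)$ and
$\lambda_i\in\CL(\X_\mu)$ by
$\X^i=(\X_\lambda)_{\mu_i}=(\X_\mu)_{\lambda_i}$.
\end{definition}

The morphism $\coprod_i(\X_\mu)^+_{\lambda_i}\to\X_\mu$ is the $\Gm$-fixed
locus in the base change of $p_\lambda$ to $\X_\mu$, and this locus is closed.
Hence $\X_\mu$ again satisfies Assumption~\ref{ass}, and it is
$\Theta$-reductive if $\X$ is. Since the morphisms $q$ are quasi-compact, we
also see that $\St_{\lambda,\mu}$ and $\coprod_i\St^i$ are both of finite type
over $\X_\mu$.

\begin{definition}[Norms]\label{def:norm}
Let $\Gamma$ be a totally ordered $\bQ$-vector space. A \emph{norm} on $\X$ is
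a function $\nu\colon\CL(\X)\to\Gamma$ with the following property. For every
geometric point $x$ and homomorphism $\Gm^n\to\Aut(x)$, the induced function
$\bZ^n\to\Gamma$ is a quadratic form, which is positive on each cocharacter
with non-trivial image in $\Aut(x)$.
\end{definition}

For $\Gamma=\mathbb R$, this includes the quadratic norms on graded points of
\cite{HL,BH}. A global quotient $Y/\mathrm{GL}_n$ has a norm, namely the sum
of the squares of the weights.

\begin{lemma}\label{lem:local}
If every quasi-compact open substack of $\X$ has a real-valued norm, then $\X$
has a norm.
\end{lemma}

\begin{proof}
Choose a norm $\nu_\cU$ for each such open $\cU$, and an ultrafilter on the
directed set of these opens which contains every set
$\{\cU:\cU\supset\cU_0\}$. Let $\Gamma$ be the resulting ultrapower of
$\mathbb R$. Since $\CL(\X)=\varinjlim\CL(\cU)$, the family
$(\nu_\cU(\lambda))_\cU$ defines an element $\nu(\lambda)\in\Gamma$. Each
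required identity or inequality holds for all large $\cU$, hence in $\Gamma$.
\end{proof}

Fix a norm. It gives a symmetric bilinear form on $\bZ^n$ for each component
of $\Grad^n(\X)$. For an $n$-filtration $\sigma$, let $(-,-)_\sigma$ be the
form at $\sigma(0)$. On $\X^i$, let $\langle\lambda,\mu\rangle_i$ be the
pairing of the two basis vectors. For commuting filtrations $f,g$ in relative
position $i$, put
\[
 \langle f,g\rangle=\langle\lambda,\mu\rangle_i ,\qquad
 \Delta(f,g)=\nu(f)+\nu(g)-2\langle f,g\rangle .
\]
The locus in $\bA^n$ fixed by two cocharacters $v,v'\in\bN^n$ is connected and
contains the origin, so
\begin{equation}\label{eq:flat}
 \langle\sigma_v,\sigma_{v'}\rangle=(v,v')_\sigma ,\qquad
 \Delta(\sigma_v,\sigma_{v'})=(v-v',v-v')_\sigma\geqslant0 .
\end{equation}

\subsection{Sheaf theories}\label{ss:sheaves}

Let $\cD$ be a six-functor formalism on stacks of finite type over $S$ with
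affine stabilizers, as in \cite[Assumption~2.9]{BH}. Thus $\cD$ takes values
in presentable stable $\infty$-categories and satisfies smooth descent,
$\bA^1$-invariance and localization. Moreover $f_!\simeq f_*$ for $f$
representable and proper, and $f^!\simeq f^*\langle n\rangle$ for $f$ smooth
of relative dimension $n$. Examples are ind-constructible Betti or $\ell$-adic
sheaves, mixed Hodge modules, and ind-holonomic D-modules.

For stacks locally of finite type, put $\cD(\X)=\varprojlim\cD(\cU)$ and
$f_!=\varinjlim(f|_\cU)_!$, where $\cU$ runs over the quasi-compact opens.
Base change and the projection formula persist, as pullbacks and tensor
products commute with colimits. Besides $\Ind_\lambda$ and $\Res_\lambda$, we
have the functors $\Ind'_\lambda=(p_\lambda)_*\,q_\lambda^!$ and
$\Res'_\lambda=(q_\lambda)_*\,p_\lambda^!$.

A filtration of a functor with values in $\cD(\cY)$, indexed by a totally
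ordered set, is \emph{locally finite} if it becomes a finite filtration on
each quasi-compact open of $\cY$.

Call a morphism $f$ \emph{contractible of dimension $d$} if, smooth locally on
the target, it is a finite composite of torsors under vector bundle stacks
$E^0/E^{-1}$, of total relative dimension $d$. Then $f^*$ is fully faithful.
Indeed, by smooth descent it suffices to treat $E^0/E^{-1}\to A$, and pullback
is fully faithful along both $E^0\to A$ and $E^0\to E^0/E^{-1}$. Consequently
\begin{equation}\label{eq:contr}
 f_!\,f^*\simeq\langle-d\rangle ,\qquad f_*\,f^!\simeq\langle d\rangle .
\end{equation}

\section{The Steinberg stack}

Smoothness of $\X$ is not needed in this section.

\subsection{The Bruhat stratification}

Let $I$ be totally ordered. A morphism $\coprod_{i\in I}\cS_i\to\cS$ is a
\emph{stratification} if it is a locally finite partition into locally closed
substacks, and each $\cS_{\geqslant i}=\bigcup_{i'\geqslant i}\cS_{i'}$ is
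open. The next theorem extends \cite[Theorem~3.8]{BH}.

\begin{theorem}[Bruhat stratification]\label{thm:strat}
Suppose that $\X$ is convex and has a norm. Choose a total order on the
relative positions of $\lambda$ and $\mu$ such that
$\langle\lambda,\mu\rangle_i>\langle\lambda,\mu\rangle_{i'}$ implies $i<i'$.
Then $\coprod_i\St^i\to\St_{\lambda,\mu}$ is a stratification.
\end{theorem}

\begin{proof}
The morphism is a surjective monomorphism. By Proposition~\ref{prop:semi}
below, it satisfies the hypothesis of Lemma~\ref{lem:criterion}.
\end{proof}

\begin{lemma}\label{lem:criterion}
Let $\coprod_{i\in I}\cS_i\to\cS$ be a surjective monomorphism of stacks
locally of finite type over $S$, with $I$ totally ordered. Suppose that the
following holds for each discrete valuation ring $O$ with algebraically closed
residue field and each $\xi\in\cS(O)$. If the generic point of $\xi$ lies in
$\cS_i$ and the closed point in $\cS_{i'}$, then $i'\leqslant i$, and $\xi$
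lifts to $\cS_i$ when $i'=i$. Then the morphism is a stratification.
\end{lemma}

\begin{proof}
We may assume that $\cS$ is a noetherian affine scheme. The images of the
quasi-compact opens of $\coprod\cS_i$ are constructible and cover $\cS$, so
finitely many of them do. By injectivity, $\coprod\cS_i$ is quasi-compact. So
only finitely many $\cS_i$ are non-empty, and $\cS_{\geqslant i}$ is
constructible. It is stable under generization, hence open. The monomorphism
$\cS_i\to\cS_{\geqslant i}$ is of finite type and satisfies the valuative
criterion for properness, so it is a closed immersion.
\end{proof}

\begin{proposition}[Semicontinuity]\label{prop:semi}
Suppose that $\X$ is convex and has a norm. Let $O$ be a discrete valuation
ring with fraction field $K$ and algebraically closed residue field $k$, and
let $(f,g)\in\St(\X)(O)$. Then
$\langle f_k,g_k\rangle\geqslant\langle f_K,g_K\rangle$, with equality if and
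only if $(f,g)$ lifts to $\Filt^2(\X)(O)$.
\end{proposition}

\subsection{Proof of semicontinuity}

In this subsection $\X$ is convex and has a norm, and $k$ is algebraically
closed.

\begin{lemma}\label{lem:rigid}
If $f,g$ are filtrations of $x\in\X(k)$ with $\Delta(f,g)=0$, then $f=g$.
\end{lemma}

\begin{proof}
Let $\sigma$ be the $2$-filtration with edges $f,g$, and let $z=\sigma(0,0)$.
By positivity of the norm, the homomorphism $\Gm^2\to\Aut(z)$ has the form
$(s,t)\mapsto\rho(st)$. Consider the two equivariant sections of
$\bA^2\times_{\sigma,\X}\Filt(\X)\to\bA^2$ whose values at $(s,t)$ are the
filtrations $u\mapsto\sigma(us,t)$ and $u\mapsto\sigma(s,ut)$. At $(1,1)$ they
give $f$ and $g$. At the origin, both give the split filtration
$\Theta\to\B\Gm\to\X$ defined by $\rho$.

Let $E$ be the tangent complex of $\X$ at $z$, graded by $\rho$. Deformations
of the split filtration are governed by
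$R\Gamma(\Theta,E\otimes\mathcal O)=E_{\geqslant0}$. So the tangent space of
$\Flag(z)$ at this point is $H^{-1}(E_{<0})$. Let $\mathfrak m=(s,t)$. If the
two sections agree modulo $\mathfrak m^n$, their difference modulo
$\mathfrak m^{n+1}$ is an invariant element of
$H^{-1}(E_{<0})\otimes\mathfrak m^n/\mathfrak m^{n+1}$. It vanishes, because
the diagonal $\Gm$ has negative weights on both factors. Thus the equalizer of
the sections is a closed subscheme of $\bA^2$ containing all infinitesimal
neighbourhoods of the origin, and so it is $\bA^2$.
\end{proof}

Let $B$ be either $\Spec k[s,t]$, or $\Spec O[t]$ with $s$ a uniformizer of
$O$. A \emph{toric modification} $B'\to B$ is a finite sequence of blow-ups at
nodes of the reduced total transform of $\{st=0\}$. At each node of $B'$ there
are regular parameters which form a basis of the group of Laurent monomials in
$s,t$.

\begin{lemma}\label{lem:toric}
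Let $Y\to B$ be a separated algebraic space of finite type, with a section
$\phi$ over $\{st\ne0\}$. There is a toric modification $B'$ with the
following property, where $\Omega\subset B'$ denotes the domain of definition
of $\phi\colon B'\dashrightarrow Y$. Let $\gamma$ be a morphism from the
spectrum of a discrete valuation ring to $B'$, sending the generic point into
$\Omega$ and the closed point to a node $n$. If $\phi\gamma$ extends to a
$B$-morphism to $Y$, then $n\in\Omega$.
\end{lemma}

\begin{proof}
By Nagata compactification \cite[Theorem~1.2.1]{CLO}, $Y$ is open in an
algebraic space $\bar Y$ proper over $B$. The closure of $\phi$ in $\bar Y$ is
proper and birational over $B$, so it is dominated by the blow-up of a
non-zero ideal $J$ \cite[Corollaire~5.7.12]{RG}. Write each of finitely many
generators of $J$ as a sum of distinct monomials in $s,t$ with unit
coefficients. By Euclid's algorithm, there is a toric modification at each of
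whose nodes these finitely many monomials are totally ordered by divisibility.
At a node, each generator is then a unit times its smallest monomial, and $J$
is principal. Hence $B'\dashrightarrow\bar Y$ is defined at every node. If
$\gamma$ is as stated, this map sends $n$ into $Y$, because $\bar Y$ is
separated.
\end{proof}

Below, $\phi$ will be equivariant for a torus. Then $\Omega$ is invariant, and
$\phi$ is equivariant on $\Omega$.

\begin{lemma}\label{lem:subdiv}
Let $\sigma$ be a $2$-filtration and $g$ a filtration of $x\in\X(k)$. The
positive quadrant can be divided into finitely many rational cones such that,
for $v,v'\in\bN^2$ in the same cone, $\sigma_v,\sigma_{v'},g$ are the edges of
a $3$-filtration.
\end{lemma}

\begin{proof}
Let $\X^+_\mu$ be the component containing $g$. Apply Lemma~\ref{lem:toric} to
$Y=\bA^2\times_{\sigma,\X}\X^+_\mu$ and the $\Gm^2$-equivariant section given
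by $g$. Each node of $B'$ is the limit of a one-parameter subgroup
$v\in\bN^2$. The section extends along this subgroup, since $\sigma_v$ and $g$
commute. So $\Omega$ contains all the torus-fixed points, and $\Omega=B'$.
Each affine toric chart of $B'$ now gives a morphism $\Theta^2\to\Filt(\X)$,
that is, a $3$-filtration. The fan of $B'$ is the required subdivision.
\end{proof}

The next lemma is the main step. Let $\ell$ be the locally constant function
on $\Grad(\Filt(\X))$ obtained by mapping to $\Grad^2(\X)$ and pairing the two
basis vectors. If the $2$-filtration with edges $f,g$ is viewed as a morphism
$\Theta\to\Filt(\X)$ lifting $g$, then $\langle f,g\rangle$ is the value of
$\ell$ on its restriction to $0$.

\begin{lemma}\label{lem:mono}
Let $y\in\X(k)$, let $\rho\colon\Gm\to\Aut(y)$ be a cocharacter, and let $f$
be a filtration of $y$. Then $\rho(t)f$ has limits $f_0,f_\infty\in\Flag(y)$
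as $t\to0,\infty$. Viewing these as points of $\Grad(\Filt(\X))$ via $\rho$,
we have $\ell(f_0)\leqslant\ell(f_\infty)$, with equality only if $\rho$
fixes $f$.
\end{lemma}

\begin{proof}
Let $a,b$ be the split filtrations of $y$ given by $\rho,\rho^{-1}$. By
\eqref{eq:Y}, the limits exist because $f$ commutes with $a$ and $b$. Moreover
$\langle f,a\rangle=\ell(f_0)$ and $\langle f,b\rangle=-\ell(f_\infty)$. For
any filtration $h$ of $y$, put
\[
 \psi(h)=\langle h,a\rangle+\langle h,b\rangle=\ell(h_0)-\ell(h_\infty).
\]
This vanishes if $h$ is fixed by $\rho$.

Apply Lemma~\ref{lem:subdiv} to $b$ and the $2$-filtration with edges $f,a$.
We obtain integers $N>0$ and $0=u_0<\dots<u_r$ such that, with
$h^m=Nf+u_ma$, each of the triples
\[
 (h^m,h^{m+1},b)\quad(0\leqslant m<r),\qquad(h^r,a,b)
\]
forms the edges of a $3$-filtration.

The $2$-filtration with edges $a,b$ is the split one given by
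$(s,t)\mapsto\rho(s/t)$. So the last triple provides a morphism
$\bA^2\to\Flag(y)$ extending $(s,t)\mapsto\rho(s/t)h^r$. This morphism is
constant on general lines through the origin, hence constant. Thus $h^r$ is
fixed, and $\psi(h^r)=0$.

Let $m<r$ and $c=u_{m+1}-u_m$. By \eqref{eq:flat} for the pair $(f,a)$, we
have $\Delta(h^{m+1},h^m)=c^2\nu(a)$ and
$\langle h^{m+1},a\rangle-\langle h^m,a\rangle=c\,\nu(a)$. Also
$\nu(a)=\nu(b)$. So \eqref{eq:flat} for the triple $(h^m,h^{m+1},b)$ gives
\begin{align*}
 0\leqslant\Delta(h^{m+1}+cb,\,h^m)
 &=2c^2\nu(a)+2c\bigl(\langle h^{m+1},b\rangle-\langle h^m,b\rangle\bigr)\\
 &=2c\bigl(\psi(h^{m+1})-\psi(h^m)\bigr).
\end{align*}
Hence $N\psi(f)=\psi(h^0)\leqslant\psi(h^r)=0$, which is the inequality.

If equality holds, then $h^m=h^{m+1}+(u_{m+1}-u_m)b$ for every $m$, by
Lemma~\ref{lem:rigid}. Addition of filtrations is $\Aut(y)$-equivariant, and
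$b$ is fixed by $\rho$. By descending induction, $h^0=Nf$ is fixed. For
$f'=\rho(t)f$ we get $N^2\Delta(f,f')=\Delta(Nf,Nf')=0$, so $f'=f$ by
Lemma~\ref{lem:rigid}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:semi}]
If $(f,g)$ lifts, then its relative position is constant, and equality holds.

In general, let $\X_\lambda^+$ contain $f$, and put $B=\Spec O[t]$ and
$Y=B\times_{g,\X}\X_\lambda^+$. The $\Gm$-equivariant section $\phi$ of
\eqref{eq:Y} is defined on $\{t\ne0\}$. It extends over $\bA^1_K$, since the
surjective monomorphism $j$ is bijective on $K$-points. So it is defined away
from the origin $s=t=0$.

Take $B'$ as in Lemma~\ref{lem:toric}. The reduced total transform of
$\{st=0\}$ is a chain $D_0,\dots,D_{r+1}$ with nodes $n_m=D_m\cap D_{m+1}$.
Here $D_0\simeq\bA^1_k$ and $D_{r+1}\simeq\Spec O$ are the strict transforms
of $\{s=0\}$ and $\{t=0\}$. For $1\leqslant m\leqslant r$, the curve
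$D_m\simeq\bP^1_k$ has a coordinate $t^c/s^{c'}$ with $c,c'>0$, vanishing at
$n_m$. So $D_m$ has an open $\Gm$-orbit, whose limits at $0$ and $\infty$ are
$n_m$ and $n_{m-1}$. The fibre of $Y$ over the origin is open and closed in
$\Flag(y)$, where $y=g_k(0)$, and $\Gm$ acts on it through $\Aut(y)$.

We claim that $\Omega=B'$. As $f_k$ and $g_k$ commute, $\phi$ extends along
$D_0$, so $n_0\in\Omega$. Suppose that $n_{m-1}\in\Omega$, where
$1\leqslant m\leqslant r$. Then $\Omega$ contains the open orbit of $D_m$. The
image of this orbit in $\Flag(y)$ has a limit at $0$ by Lemma~\ref{lem:mono},
so $n_m\in\Omega$. The claim follows by induction.

Now Lemma~\ref{lem:mono} gives
\[
 \langle f_k,g_k\rangle=\ell(\phi(n_0))\geqslant\ell(\phi(n_1))
 \geqslant\dots\geqslant\ell(\phi(n_r))=\langle f_K,g_K\rangle .
\]
The last equality holds because $D_{r+1}$ is connected and pointwise fixed. If
the two ends are equal, then $\phi$ contracts $D_1,\dots,D_r$. The image of
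$B'$ in $Y$ is then proper, quasi-finite and birational over the normal scheme
$B$, hence isomorphic to $B$. So $\phi$ extends over $B$, and $(f,g)$ lifts.
\end{proof}

\section{The Mackey formula}

In this section $\X$ is smooth over $S$. The pullback $E$ of its tangent
complex to $\X^i$ is $\bZ^2$-graded, and as in \cite{BH} we put
\[
 d_i=\operatorname{rank}E_{>0,\,>0}.
\]
Define $\mathsf M_i$ by \eqref{eq:Mi}, and put
$\mathsf M'_i=\Ind'_{\lambda_i}\circ\Res'_{\mu_i}\langle d_i\rangle$.

\subsection{The graded pieces}

This subsection uses neither convexity nor a norm. The following extends
\cite[Lemma~4.8]{BH}.

\begin{lemma}\label{lem:h}
Restriction to the coordinate axes defines a contractible morphism of
dimension $d_i$,
\[
 h\colon\St^i\longrightarrow
 (\X_\lambda)^+_{\mu_i}\times_{\X^i}(\X_\mu)^+_{\lambda_i}.
\]
\end{lemma}

\begin{proof}
Let $\Xi_n\subset\Theta^2$ be defined by the $n$th power of the ideal
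$\mathcal I=(st)$. The stack $\Xi_1$ is the pushout of the two axes along the
origin \cite[Theorem~1.8]{AHHR}. So $h$ is the restriction map
$\Map(\Theta^2,\X)\to\Map(\Xi_1,\X)$, over an open and closed part of its
target. A morphism from $\Theta^2$ factors through an open substack as soon as
its restriction to $\Xi_1$ does. We may therefore assume that $\X$ is
quasi-compact and $S$ is affine. By noetherian approximation, which preserves
affineness of stabilizers \cite[Theorem~2.8]{HR15}, we may assume that $S$ is
of finite type over $\bZ$.

Let $A$ be an affine scheme of finite type over $S$, and let
$\xi\colon\Xi_{1,A}\to\X$ be a point of the target. Let $\mathcal E_n\to A$ be
the stack of extensions of $\xi$ to $\Xi_n$, so that $\mathcal E_1=A$. Since
$\Xi_{1,A}$ is the quotient of an affine scheme by a torus, its quasi-coherent
sheaves have no higher cohomology, and $\xi^*\mathbb T_\X$ is represented by
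vector bundles in degrees $-1$ and $0$. These bundles are summands of graded
free $\mathcal O_A[s,t]/(st)$-modules. Hence
\[
 K_n=R\Gamma\bigl(\Xi_{1,A},\,
 \xi^*\mathbb T_\X\otimes\mathcal I^n/\mathcal I^{n+1}\bigr)
\]
is a complex of vector bundles on $A$ in degrees $-1$ and $0$, compatible with
base change. By deformation theory, extensions from $\Xi_n$ to $\Xi_{n+1}$ are
unobstructed, and $\mathcal E_{n+1}\to\mathcal E_n$ is a torsor under the
vector bundle stack of $K_n$.

The module $\mathcal I^n/\mathcal I^{n+1}$ has a basis of monomials $s^at^b$
with $\min(a,b)=n$. So a free summand of weight $(a,b)$ contributes rank one
to $K_n$ if $\min(a,b)=n$, and contributes nothing otherwise. It follows that
$K_n=0$ for $n\gg0$, and that
$\sum_{n\geqslant1}\operatorname{rank}K_n=d_i$.

Finally, let $A'$ be affine of finite type over $A$. As $\mathcal I$ has no
non-zero invariant sections, $\Theta^2_{A'}$ is coherently complete along
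$\Xi_{1,A'}$ \cite[Theorem~1.6]{AHR}. As $A'$ is excellent and $\X$ has affine
stabilizers, Tannaka duality \cite[Theorems~1.1 and~8.4]{HR19} identifies
morphisms $\Theta^2_{A'}\to\X$ with compatible systems of morphisms
$\Xi_{n,A'}\to\X$. So the fibre of $h$ over $A$ is $\mathcal E_n$ for $n\gg0$.
\end{proof}

Let $\phi_\lambda,\phi_\mu$ be the projections from $\St_{\lambda,\mu}$ to
$\X_\lambda,\X_\mu$, and let $\phi^i_\lambda,\phi^i_\mu$ be their restrictions
to $\St^i$. Base change gives the first isomorphism below. Together with
Lemma~\ref{lem:h} and \eqref{eq:contr}, it also gives the second:
\begin{equation}\label{eq:kernel}
 \Res_\mu\circ\Ind_\lambda\simeq(\phi_\mu)_!\,\phi_\lambda^* ,\qquad
 \mathsf M_i\simeq(\phi^i_\mu)_!\,(\phi^i_\lambda)^* .
\end{equation}
In the same way, $\Res'_\mu\circ\Ind'_\lambda\simeq(\phi_\mu)_*\phi_\lambda^!$
and $\mathsf M'_i\simeq(\phi^i_\mu)_*(\phi^i_\lambda)^!$.

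When $S=\Spec\bC$, let $y$ and $y'$ be $\bC$-points of $\X_\lambda$ and
$\X_\mu$. Let $Z$ and $Z_i$ be the fibres of $\St_{\lambda,\mu}$ and $\St^i$
over $(y,y')$. For Betti sheaves or mixed Hodge modules, \eqref{eq:kernel}
yields
\begin{equation}\label{eq:stalk}
 y'^*\Res_\mu\Ind_\lambda(y_!\bQ)\simeq R\Gamma_c(Z),\qquad
 y'^*\mathsf M_i(y_!\bQ)\simeq R\Gamma_c(Z_i).
\end{equation}

\subsection{The formula and its converse}

\begin{theorem}[Mackey formula]\label{thm:mackey}
Let $\X$ be a smooth convex stack over $S$ which satisfies
Assumption~\ref{ass} and has a norm. Let $\lambda,\mu\in\CL(\X)$, and order
their relative positions $I$ as in Theorem~\ref{thm:strat}. Then
$\Res_\mu\circ\Ind_\lambda$ and $\Res'_\mu\circ\Ind'_\lambda$ have locally
finite filtrations, indexed by $(I,\geqslant)$ and $(I,\leqslant)$
respectively, with graded pieces $\mathsf M_i$ and $\mathsf M'_i$. The
filtrations are finite if $\X$ is quasi-compact.
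\end{theorem}

\begin{proof}
By Theorem~\ref{thm:strat}, the $\St^i$ stratify $\St_{\lambda,\mu}$. Only
finitely many of them meet the preimage of a given quasi-compact open of
$\X_\mu$. Filter $(\phi_\mu)_!\phi_\lambda^*$ by restricting to the opens
$\St^{\geqslant i}$ and extending by zero. By localization and
\eqref{eq:kernel}, the graded pieces are the $\mathsf M_i$. The dual
localization triangles give the second filtration.
\end{proof}

\begin{theorem}[Necessity of convexity]\label{thm:converse}
Let $\X$ be a smooth stack over $\bC$ satisfying Assumption~\ref{ass}. Suppose
that for all $\lambda,\mu$, the functor $\Res_\mu\circ\Ind_\lambda$ on mixed
Hodge modules has a locally finite filtration with graded pieces
$\mathsf M_i$, in some order. Then $\X$ is convex.
\end{theorem}

\begin{proof}
For a stack $Z$ of finite type over $\bC$ with affine stabilizers, consider
\[
 P(Z)=\sum_{n,w}(-1)^n\dim\mathrm{gr}^W_wH^n_c(Z)\,t^w\in\bZ(\!(t^{-1})\!).
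\]
Such a stack is stratified by quotients $Y/\mathrm{GL}_m$
\cite[Proposition~3.5.9]{Kr}, for which $P=P(Y)/P(\mathrm{GL}_m)$. It follows
that each weight occurs in finitely many degrees, and that $P(Z)$ has positive
leading coefficient if $Z$ is non-empty. The series is additive in exact
triangles, and hence in stratifications.

With the notation of \eqref{eq:stalk}, the hypothesis gives
$P(Z)=\sum_iP(Z_i)$. Since $\coprod Z_i\to Z$ is a monomorphism of finite
type, the complement of its image is constructible and has $P=0$. So this
complement is empty. Thus the finite type morphism $j$ is surjective on
$\bC$-points, hence surjective.
\end{proof}

For pure complexes no norm is needed. The following extends the decomposition
of $\Res_\mu\circ\Ind_\lambda$ in \cite[Theorem~4.13]{BH}.

\begin{theorem}\label{thm:pure}
Let $\X$ be a smooth $\Theta$-reductive stack of finite type over $\bC$
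satisfying Assumption~\ref{ass}. For every bounded constructible pure complex
$F$ of mixed Hodge modules on $\X_\lambda$,
\[
 \Res_\mu\Ind_\lambda(F)\simeq\bigoplus_{i\in I}\mathsf M_i(F).
\]
\end{theorem}

\begin{proof}
Let $F$ have weight $w$. Both sides are pure of weight $w$, because on such
stacks induction and restriction preserve purity and weights
\cite[Propositions~4.4 and~4.5]{BH}. We use the theory of weights on stacks
with affine stabilizers \cite{Tu}. A pure complex is a direct sum of shifted
simple objects. The functors $f^*$ and $f_!$ preserve the class of bounded
above complexes $K$ with constructible cohomology and weights $\leqslant w$.
For $K$ in this class and $L$ simple, the sum
$[K:L]=\sum_n(-1)^n[\mathcal H^nK:L]$ is finite, and it is additive in exact
triangles. If $K$ is pure of weight $w$, then $L$ can only occur in degree
$\operatorname{wt}(L)-w$, so these numbers determine $K$.

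As $j$ is a surjective monomorphism of finite type, noetherian induction gives
a finite stratification of $\St_{\lambda,\mu}$ by reduced substacks, each of
which lifts to some $\St^i$. The lifts stratify the $\St^i$. By
\eqref{eq:kernel} and localization, the two sides have the same numbers
$[-:L]$.
\end{proof}

\section{Examples}

\subsection{First examples}

\begin{example}\label{ex:coh}
The stack of coherent sheaves on a smooth projective curve is smooth, and it
is $\Theta$-reductive because flag Quot schemes are proper. Its quasi-compact
opens are global quotients, so it has a norm by Lemma~\ref{lem:local}. Hence
Theorem~\ref{thm:mackey} applies; compare \cite[Theorem~2.18]{EHC}.
\end{example}

\begin{example}
The quotient of a smooth quasi-affine variety by $\Gm$ is convex, since a
point with limits at both $0$ and $\infty$ is fixed. It need not be
$\Theta$-reductive, as $(\bA^2\setminus0)/\Gm$ with weights $(1,0)$ shows.
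\end{example}

\begin{example}[Smoothness is needed]
Let $\X=\{x_1x_2=0\}/\Gm^2\subset\bA^2_\bC/\Gm^2$, with $\lambda=(1,0)$ and
$\mu=(0,1)$. There is one relative position $i$. Let $F$ be the
$*$-extension of $\bQ$ from $\{x_2\ne0\}$ to the $x_2$-axis $\X_\lambda$. Then
$\Res_{\mu_i}F=0$, as $R\Gamma_c(\bA^1,F)=0$. But the stalk of
$\Res_\mu\Ind_\lambda F$ at $x_1=1$ is the stalk of $F$ at $0$, which is
non-zero.
\end{example}

\subsection{A stack without a norm}

Let $k$ be a field and $G=\mathrm{SL}_2\times\Gm^2$. Let $V$ be the space of
quadruples $v_1,\dots,v_4\in k^2$, where $\mathrm{SL}_2$ acts in the standard
way and $\Gm^2$ acts on the four vectors with weights
\[
 (1,1),\quad(1,-1),\quad(-1,1),\quad(-1,-1).
\]
Put $p_{ab}=v_a\wedge v_b$ and $\delta=p_{14}+p_{23}$. The functions $p_{14}$
and $p_{23}$ are $G$-invariant. The open set $\{\delta\ne0\}\subset V$ is an
$\mathrm{SL}_2$-torsor over the following open part of the Pl\"ucker cone:
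\[
 Y=\{p_{12}p_{34}-p_{13}p_{24}+p_{14}p_{23}=0,\ \delta\ne0\}\subset\bA^6 .
\]
Let $\iota$ be the involution of $Y$ which exchanges $p_{14}$ with $p_{23}$
and then divides all six coordinates by $\delta^2$. It commutes with $\Gm^2$,
and $\iota^*\delta=\delta^{-1}$. Define $\X$ by gluing two copies of $V/G$
along the open substack $Y/\Gm^2$ by means of $\iota$.

\begin{theorem}\label{thm:example}
\leavevmode
\begin{enumerate}
\item The stack $\X$ is smooth of finite type over $k$, with affine diagonal,
and all $p_\lambda$ are proper. In characteristic $0$, it has a good moduli
space, which is the total space of a vector bundle of rank $2$ on $\bP^1$.
\item It has no norm, is not a global quotient, and does not have the
resolution property.
\item If $k=\bC$, there are $\lambda,\mu\in\CL(\X)$ such that
$\Res_\mu\circ\Ind_\lambda$ has no filtration with graded pieces
$\mathsf M_i$, in any order. This holds for Betti sheaves with
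$\bQ$-coefficients and for mixed Hodge modules.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The function $\delta$ defines a morphism $\X\to\bP^1$, and the two copies
of $V/G$ are the preimages of the standard charts. So the diagonal is affine.
All the stacks of graded and filtered points lie over $\bP^1$. Their
components are smooth, hence irreducible, so each restricts to at most one
component on each chart. Thus properness of the $p_\lambda$ follows from the
case of $V/G$. In characteristic $0$, the good moduli space of $V/G$ is
$\bA^3$, with coordinates $(\delta,u,u')=(\delta,p_{14}-p_{23},p_{12}p_{34})$.
The two copies are glued by
$(\delta,u,u')\mapsto(\delta^{-1},-\delta^{-2}u,\delta^{-4}u')$.

(ii) Write cocharacters of the diagonal torus of $G$ as triples, the first
entry being the multiple of the coroot. Take
\[
 \lambda=(1,1,0),\qquad\mu=(1,0,1),\qquad w\mu=(-1,0,1),
\]
where $w$ is the non-trivial element of the Weyl group. The fixed locus of the
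cocharacter $(1,0)$ in $Y$ is $\{p_{12}=p_{34}=0\}$, which is irreducible and
$\iota$-stable. Its quotient by $\Gm^2$ is the restriction of $(V/G)_\lambda$
to $\{\delta\ne0\}$. So the two copies of $(V/G)_\lambda$ glue to a single
component $\X_\lambda$. The same holds for $\mu$.

In $V/G$ there are two relative positions, $\alpha=(\lambda,\mu)$ and
$\beta=(\lambda,w\mu)$. With $\epsilon_1,\epsilon_2$ the standard basis of
$k^2$, their fixed loci are
\begin{align*}
 V^\alpha&=\{v_1\in k\epsilon_2,\ v_4\in k\epsilon_1,\ v_2=v_3=0\},\\
 V^\beta&=\{v_2\in k\epsilon_2,\ v_3\in k\epsilon_1,\ v_1=v_4=0\}.
\end{align*}
Over $\{\delta\ne0\}$, these give the $p_{14}$-axis and the $p_{23}$-axis of
$Y$, which are exchanged by $\iota$. Hence $\lambda$ and $\mu$ have exactly
two relative positions in $\X$, and each of them is $\alpha$ in one chart and
$\beta$ in the other.

A norm on $V/G$ gives a $w$-invariant form on the cocharacter lattice. So
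\[
 \langle\lambda,\mu\rangle_\alpha-\langle\lambda,\mu\rangle_\beta
 =2\nu(1,0,0)>0 .
\]
For a norm on $\X$, the two charts would give opposite inequalities. So $\X$
has no norm, and therefore is not a global quotient. A normal noetherian stack
with affine stabilizers and the resolution property is a global quotient
\cite[Theorem~1.1]{To}, so $\X$ does not have that property.

(iii) All the functors involved commute with restriction to the charts. A
filtration in either order would therefore give, on one of the charts, an
exact triangle
\begin{equation}\label{eq:wrong}
 \mathsf M_\alpha\longrightarrow\Res_\mu\circ\Ind_\lambda
 \longrightarrow\mathsf M_\beta .
\end{equation}
We show that there is no such triangle on $V/G$.

A point of $(V/G)^+_\lambda$ is a point of $V$ with a line in $\bC^2$
containing $v_3$ and $v_4$, up to the action of $G$. If $e$ spans this line,
then the image of the point in $(V/G)_\lambda=\bA^4/\Gm^3$ is
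$(e\wedge v_1,\,e\wedge v_2,\,v_3/e,\,v_4/e)$. The first factor of $\Gm^3$
accounts for the choice of $e$. Similarly, for $\mu$ we have a line $\bC e'$
containing $v_2$ and $v_4$, and the image is
$(e'\wedge v_1,\,e'\wedge v_3,\,v_2/e',\,v_4/e')$.

Take both $y$ and $y'$ in \eqref{eq:stalk} to be $(1,0,0,0)$. Then $Z$ is the
quotient by $\mathrm{SL}_2$ of the scheme of tuples $(v,e,e',c_1,c_2)$ with
\[
 v_2=v_3=v_4=0,\qquad e\wedge v_1=1,\qquad c_1c_2\,(e'\wedge v_1)=1 .
\]
Here $(c_1,c_2)\in\Gm^2$ compares the trivializations of the $\Gm^2$-torsor
given by $y$ and $y'$. Using $\mathrm{SL}_2$ to make $(e,v_1)$ the standard
basis, we find $Z\simeq\Gm^2\times\bA^1$, with last coordinate $e\wedge e'$.
The position is $\alpha$ exactly when the two lines agree. Hence
$Z_\alpha\simeq\Gm^2$ and $Z_\beta\simeq\Gm^3$. Now \eqref{eq:wrong} would
give an exact sequence
\[
 H^1_c(\Gm^3)\longrightarrow H^2_c(\Gm^2)\longrightarrow
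 H^2_c(\Gm^2\times\bA^1).
\]
These groups are $0$, $\bQ$ and $0$, which is a contradiction.
\end{proof}

\subsection{All \texorpdfstring{$G$}{G}-bundles on a curve}

Let $C$ be a smooth projective geometrically connected curve of genus $g$ over
a field $k$, and let $G$ be a split reductive group over $k$. The stack
$\Bun_G$ is not convex in general. For example, two distinct line subbundles
of a vector bundle which meet at a point do not commute. In view of
Theorem~\ref{thm:converse}, its Mackey formula needs further terms.

Let $\lambda,\mu$ be cocharacters of a split maximal torus, with parabolics
$P=LN_P$ and $Q=MN_Q$. Write $\Eis^G_P=p_!\,q^*$ and $\CT^G_P=q_!\,p^*$ for the
functors given by $\Bun_L\leftarrow\Bun_P\to\Bun_G$. An additional subscript
specifies a degree in $\pi_0(\Bun_L)=\pi_1(L)$. In each degree, both morphisms
are of finite type \cite{DG}.

Fix a representative $w$ of a class in $W_L\backslash W/W_M$. Conjugation
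identifies the correspondence for $\mu$ with the one for $w\mu$. In describing
the objects attached to $w$, we therefore replace $\mu$ by $w\mu$ and $Q,M$ by
their conjugates. Put
\[
 H=L\cap M,\quad Q_L=L\cap Q,\quad P_M=M\cap P,\quad
 R=P\cap Q,\quad N=N_P\cap N_Q .
\]
Then $R/N=Q_L\times_HP_M$. The groups $P'=Q_LN_P$ and $Q'=P_MN_Q$ are
parabolics of $G$ with Levi factor $H$, and $P'\cap Q'=R$.

An $A$-point of $\Bun_{P'}\times_{\Bun_G}\Bun_{Q'}$ is a morphism
$C_A\to P'\backslash G/Q'$. Let $\cS^w$ be the substack where this morphism
factors through $P'\backslash P'Q'/Q'=\B R$ on a fibrewise dense open
$U\subset C_A$. Such an open is schematically dense, so the morphism factors
through the closure of the double coset on all of $C_A$. Thus $\cS^w$ is
locally closed, and we take $U$ to be the full preimage of the double coset.
Consider the morphisms
\[
 \cS^w\xrightarrow{\ h\ }\cY=\Bun_{Q_L}\times\Bun_{P_M}
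 \xrightarrow{\ \pi\ }\cB=\Bun_H\times\Bun_H ,
\]
and let $s\colon\cB\to\cY$ be the section given by induced bundles.

\begin{definition}[Intertwining functors]
Put $\cZ^w=\cS^w\times_{\cY,s}\cB$. It classifies $G$-bundles with reductions
to $HN_P$ and to $HN_Q$ which generically come from a common reduction to
$HN$. For $e,e'\in\pi_1(H)$, define $T^w_{e,e'}=(z_2)_!\,z_1^*$ using the
projections
\[
 \Bun_{H,e}\xleftarrow{\ z_1\ }\cZ^w_{e,e'}\xrightarrow{\ z_2\ }\Bun_{H,e'}.
\]
\end{definition}

For a representation $E$ of $H$, let $\deg E_e$ be the degree of the vector
bundle associated with an $H$-bundle of degree $e$.

\begin{theorem}[Mackey formula for $\Bun_G$]\label{thm:bun}
Let $d\in\pi_1(L)$ and $d'\in\pi_1(M)$. For every sheaf theory as in
\S\ref{ss:sheaves}, the functor $\CT^G_{Q,d'}\circ\Eis^G_{P,d}$ has a locally
finite filtration with graded pieces
\[
 \Eis^M_{P_M,e'}\circ\,T^w_{e,e'}\circ\CT^L_{Q_L,e}\ .
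\]
It is indexed by the triples $(w,e,e')$, where $w\in W_L\backslash W/W_M$ and
$e,e'\in\pi_1(H)$ lift $d,d'$ respectively. Moreover, writing
$\mathfrak n=\operatorname{Lie}N$, we have
\[
 T^w_{e,e}\simeq\langle\,\deg\mathfrak n_e+(1-g)\dim\mathfrak n\,\rangle .
\]
\end{theorem}

\noindent
When $\deg\mathfrak n_e=0$, this is the twist found for semistable bundles in
\cite[\S5.2]{BH}.

\begin{proof}
\emph{The stratification.} Order the triples first by a total order refining
the Bruhat order on $w$, then by the integer
\[
 m(e,e')=\deg(\mathfrak l/\mathfrak q_L)_e+\deg(\mathfrak m/\mathfrak p_M)_{e'},
\]
and then arbitrarily. We apply Lemma~\ref{lem:criterion} to
\[
 \coprod\cS^w_{e,e'}\longrightarrow
 \St=\Bun_{P,d}\times_{\Bun_G}\Bun_{Q,d'} .
\]
Let $\xi\colon C_A\to P\backslash G/Q$ be a point of $\St$, with induced
bundles $F_L$ and $F_M$. It can lift to $\cS^w$ only if it factors through
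$P\backslash PQ/Q=\B R$ on a fibrewise dense open $U$. In that case we get a
section over $U$ of the flag bundle $Y=F_L/Q_L\times_{C_A}F_M/P_M$, and a lift
is the same as an extension of this section to $C_A$. An extension is unique,
and it exists when $A$ is the spectrum of a field. So our morphism is a
surjective monomorphism. Note that $m(e,e')$ is the degree, on the extended
section, of the anticanonical bundle of $Y\to C_A$, which is relatively ample.

Now let $A=\Spec O$ for a discrete valuation ring $O$. The double coset of the
special fibre lies in the closure of that of the generic fibre. Suppose that
they are equal, so that we have a section over $U$ as above. Its closure
$\Sigma\subset Y$ is flat over $O$. As a cycle, the special fibre of $\Sigma$
is the extended section over the special fibre of $C_O$, plus an effective sum
of curves contracted by $Y\to C_O$. So $m(e,e')$ drops strictly under
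specialization, unless there are no such curves. In that case $\Sigma\to C_O$
is finite and birational, hence an isomorphism, and $\xi$ lifts. This verifies
the hypothesis of Lemma~\ref{lem:criterion}.

\emph{The graded pieces.} Since $\St$ is of finite type over $\Bun_{M,d'}$, we
get a locally finite filtration as in Theorem~\ref{thm:mackey}. Its pieces are
given by pull-push along $\Bun_L\leftarrow\cS^w_{e,e'}\to\Bun_M$. By the
projection formula, such a piece is the composite of the pullback to
$\Bun_{Q_L,e}$, the integral functor with kernel $h_!\one\in\cD(\cY)$, and the
pushforward from $\Bun_{P_M,e'}$. By Lemma~\ref{lem:descend} below,
$h_!\one\simeq\pi^*s^*h_!\one$. By base change, $s^*h_!\one$ is the kernel of
$T^w_{e,e'}$. So the integral functor is $q^*\circ T^w_{e,e'}\circ q_!$, for
the projections $q$ of $\Bun_{P_M}$ and $\Bun_{Q_L}$ to $\Bun_H$. This is the
stated formula.

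\emph{The case $e=e'$.} Choose a representation $V$ of $G$ and a line $kv$
whose stabilizer is $Q'$. The group $H$ acts on this line by a character
$\chi$. Grade $V$ by a central cocharacter of $H$ defining $P'$, and let $V''$
be the sum of the weight spaces of weight greater than that of $v$. Then
$V'=kv\oplus V''$ is $P'$-stable, and $P'$ acts on $V'/V''$ by $\chi$. The
cell $P'Q'/Q'$ is an orbit of a unipotent group in the affine space
$\bP(V')\setminus\bP(V'')$, so it is closed in that space. Therefore, for a
point of $\cS^w$ with bundles $F_{P'}$ and $F_{Q'}$, the composite
\[
 \chi(F_{Q'})\longrightarrow V'_{F_{P'}}\longrightarrow\chi(F_{P'})
\]
vanishes exactly outside $U$. If $e=e'$, the two line bundles have the same
degree, so $U=C_A$. Hence $\cZ^w_{e,e}=\Bun_{HN,e}$ and $z_1=z_2$. Filtering
$N$ by vector groups shows that this morphism is contractible. By
Riemann--Roch, its dimension is $-\deg\mathfrak n_e-(1-g)\dim\mathfrak n$. We
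conclude by \eqref{eq:contr}.
\end{proof}

\begin{lemma}\label{lem:descend}
The object $h_!\one\in\cD(\cY)$ lies in the essential image of $\pi^*$.
\end{lemma}

\begin{proof}
The cocharacter $\theta=\lambda+\mu$ is central in $H$, and has positive
weights on the unipotent radical of $R$. We filter $N$, and the unipotent
radicals of $Q_L$ and $P_M$, by $\theta$-weight. The successive quotients are
vector groups, on which $R$ acts linearly through $H$. In particular $\pi$ is
contractible, so $\pi^*$ is fully faithful. Its image is closed under cones,
and membership can be tested over each quasi-compact open
$\cB^\circ\subset\cB$.

For a non-zero effective divisor $D\subset C$, let $\cS^D\subset\cS^w$ be the
open substack where $D_A\subset U$, and put $K^D=(h|_{\cS^D})_!\one$. These
depend only on the support of $D$, and $\cS^D\cap\cS^{D'}=\cS^{D+D'}$. The
preimage of $\cB^\circ$ in $\cS^w$ is quasi-compact, so it is covered by
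finitely many $\cS^D$. By Mayer--Vietoris, it suffices to show that each $K^D$
is a pullback over $\cB^\circ$.

\emph{Twisting along $D$.} Let $F$ be a bundle under $R$, or under a quotient
of $R$, on an open of $C_A$. Let $z$ be a local equation of $D$. Define
$\tau F$ to be the bundle which agrees with $F$ away from $D$, and has
$x\,\theta(z)^{-1}$ as a local section whenever $x$ is a local section of $F$.
This is well defined, because $r\mapsto\theta(z)\,r\,\theta(z)^{-1}$ is
regular along $z=0$. On $H$-bundles $\tau$ is an equivalence. For a
representation $E$ of $H$ of $\theta$-weight $n$, we have
$E_{\tau F}=E_F(nD)$.

Applying $\tau$ to the $R$-bundle on $U$, and changing nothing away from $D$,
defines $\tau\colon\cS^D\to\cS^D$. It is compatible with the endomorphisms
$\tau$ of $\cY$ and $\cB$. We claim that
\[
 (h,\tau)\colon\cS^D\longrightarrow\cY\times_{\tau,\cY,h}\cS^D
\]
is contractible of constant dimension. An $A$-point of the target gives an
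$R$-bundle $F'$ on an open $U\supset D_A$. As $\tau$ is an equivalence on
$H$-bundles, it also gives an $R/N$-bundle $\bar F$ on $U$ with
$\tau\bar F\simeq F'/N$. A point of the fibre is a lift $F$ of $\bar F$ to
$R$, with a compatible isomorphism $\tau F\simeq F'$. Construct $F$ one step
of the filtration of $N$ at a time. At a step with quotient $E$ of weight
$n>0$, the lifts form a gerbe on $U$. The operation $\tau$ is a morphism of
gerbes, which on bands is the injection $E_{\bar F}\to E_{\bar F}(nD)$. Its
fibre over the lift given by $F'$ is a torsor under
$E_{\bar F}(nD)/E_{\bar F}$. This sheaf is a vector bundle on the finite flat
$A$-scheme $(nD)_A$, so the sections of the torsor form a torsor under a
vector bundle on $A$ of rank $n\deg D\cdot\dim E$. This proves the claim. By
\eqref{eq:contr} and base change, there is an integer $c$ such that
\begin{equation}\label{eq:tau}
 K^D\simeq\tau^*K^D\langle-c\rangle .
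\end{equation}

\emph{Conclusion.} Let $\cB^+\subset\cB$ be the open substack of pairs
$(F_1,F_2)$ such that $H^1(C,E_{F_1})=0$ for each graded piece $E$ of the
unipotent radical of $Q_L$, and likewise for $F_2$ and $P_M$. The fibres of
$s$ parametrize reductions to $H$. Over $\cB^+$, they are iterated torsors
under the vector bundles $H^0(C,E_{F_a})$, so $s$ is contractible there. Since
$s^*\pi^*\simeq\mathrm{id}$, the functor $\pi^*$ is an equivalence over
$\cB^+$. In particular $K^D$ is a pullback over $\cB^+$.

All these $E$ have positive $\theta$-weight. By Serre vanishing, after
replacing $D$ by a multiple we have $\tau(\cB^\circ)\subset\cB^+$. Since
$\pi\tau=\tau\pi$, it follows from \eqref{eq:tau} that $K^D$ is a pullback
over $\cB^\circ$.
\end{proof}

\end{document}
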